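\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\type}{\operatorname{type}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Line-free sets heavier than every line-free union of cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The LYM inequality says that no antichain of sets is heavier than a single level of the boolean lattice when each level is given total weight one. In 2009, the Polymath project proposed an extension of this inequality to words over a $k$-letter alphabet. Their `hyper-optimistic conjecture' asserts that, among sets of words without a combinatorial line, the largest weight is attained by a set in which membership depends only on how often each letter occurs. They found a counterexample for $k=4$, expected the conjecture to fail for all larger $k$, and left open the central case $k=3$, which would have reduced the density Hales--Jewett problem on three letters to the corners problem. We disprove the conjecture for $k=3$ by exhibiting a line-free subset of $[3]^{12}$ of weight $40+1/12$; the conjectured maximum is known to equal $40$. We also show that the conjecture fails for every composite $k$, and that the first dimension in which it fails is the least prime factor of $k$.
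\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Sperner~\cite{Sp28} proved that a family of subsets of $[n] = \{1, \dotsc, n\}$ in which no member contains another is at most as large as a middle level of the boolean lattice. The inequality of Lubell~\cite{Lu66}, Yamamoto~\cite{Ya54}, Meshalkin~\cite{Me63}, and Bollob\'as~\cite{Bo65} says more: the proportions that such a family occupies in the $n+1$ levels add up to at most one. Lubell's proof, which intersects the family with a random maximal chain, explains why it is enough to look at families made of whole levels.

Sperner's theorem is the two-letter case of the density Hales--Jewett problem. Given a nonempty set $W \subseteq [n]$ of \emph{wildcard} positions and a letter of $[k]$ in each remaining position, we obtain $k$ words of $[k]^n$ by writing one and the same letter in all positions of $W$. These $k$ words form a \emph{(combinatorial) line}, and a subset of $[k]^n$ that contains no line is \emph{line-free}. Furstenberg and Katznelson~\cite{FuKa91} proved that line-free sets have size $o(k^n)$, and the first effective bounds were found by the Polymath project~\cite{Po12}.

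The levels of the boolean lattice have a natural counterpart here. Let $\Delta_{n,k}$ be the set of vectors of $k$ nonnegative integers with sum $n$. The \emph{type} of a word in $[k]^n$ is the vector in $\Delta_{n,k}$ that counts the occurrences of each letter, and the \emph{cell} $\Gamma_p$ is the set of all words of type $p$. We define the \emph{weight} of a set $A \subseteq [k]^n$ by
\[
  \lambda(A) = \sum_{p \in \Delta_{n,k}} \frac{|A \cap \Gamma_p|}{|\Gamma_p|}.
\]
The types of the words of a line form a \emph{simplex}, that is, a set $\{a + re_1, \dotsc, a + re_k\}$ with $r \in [n]$ and $a \in \Delta_{n-r,k}$, where $e_1, \dotsc, e_k$ are the standard basis vectors. A subset of $\Delta_{n,k}$ that contains no simplex is called a \emph{Fujimura set}. Write $f_k(n)$ for the largest size of a Fujimura set in $\Delta_{n,k}$ and $w_k(n)$ for the largest weight of a line-free subset of $[k]^n$. The cells indexed by a Fujimura set $B$ form a line-free set of weight $|B|$, and so $w_k(n) \ge f_k(n)$. The LYM inequality states that $w_2(n) = f_2(n) = 1$. This led the Polymath project to the following statement, known as the hyper-optimistic conjecture.

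\begin{conj}[{\cite[Section~1]{Po10}}]
  \label{conj:hoc}
  For all $k$ and $n$, we have $w_k(n) = f_k(n)$.
\end{conj}

The authors of~\cite{Po10} observed that the conjecture fails for $k = 4$ and $n = 2$, and they considered it likely to fail for all larger $k$. On the other hand, they wrote that, as far as they knew, it could hold for $k = 3$; that case was verified for small $n$ in~\cite{PoWiki}. Much would follow from it. Fujimura sets in $\Delta_{n,3}$ are planar sets without corners, for which Jaber, Liu, Lovett, Ostuni, and Sawhney~\cite{JaLiLoOsSa} proved a quasipolynomial bound. The conjecture would carry this bound over to line-free subsets of $[3]^n$, going far beyond the theorem of Bhangale, Khot, Liu, and Minzer~\cite{BhKhLiMi}. It is also consistent with the known constructions: all the lower bounds on the size of line-free subsets of $[3]^n$ in~\cite{Po10} come from unions of cells.

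The numbers $f_3(n)$ were computed for small $n$ by integer programming in the course of the same project~\cite{OEIS, PoWiki}. In particular,
\begin{equation}
  \label{eq:values}
  f_3(11) = 35 \qquad \text{and} \qquad f_3(12) = 40.
\end{equation}
Our main result settles the case $k = 3$ of Conjecture~\ref{conj:hoc} in the negative.

\begin{thm}
  \label{thm:three}
  There is a line-free subset of $[3]^{12}$ of weight $40 + 1/12$. In particular, $w_3(12) > f_3(12)$ and Conjecture~\ref{conj:hoc} is false for $k = 3$.
\end{thm}

The set is explicit, and we check by hand that it is line-free. The only outside input is the published value of $f_3(12)$, which we have not recomputed. As a safeguard, we show in Section~\ref{sec:derivations} that either one of the two values in~\eqref{eq:values} is enough to refute the conjecture.

Our second result confirms the expectation expressed in~\cite{Po10} for all alphabets of composite size and locates the first failure exactly. Its case $k = 4$ is the example given there.

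\begin{thm}
  \label{thm:composite}
  Let $k \ge 2$ and let $q$ be the least prime factor of $k$. If $1 \le n < q$, then
  \[
    w_k(n) = f_k(n) = \left(1 - \frac{1}{k}\right)\binom{n+k-1}{n}.
  \]
  Moreover, if $k$ is composite, then
  \[
    w_k(q) = \left(1 - \frac{1}{k}\right)\binom{q+k-1}{q} = f_k(q) + 1 - \frac{1}{q}.
  \]
\end{thm}

We do not decide the conjecture for primes $k \ge 5$; by Theorem~\ref{thm:composite}, a counterexample would need $n \ge k$. Our results also leave open the possibility that $w_3(n)/f_3(n)$ is bounded, which would be enough for the application to density bounds.

Section~\ref{sec:sketch} explains informally where the extra $1/12$ comes from. In Section~\ref{sec:definitions}, we describe a way of gluing three Fujimura sets into one line-free set, list the three sets that we use, and deduce Theorem~\ref{thm:three} from their key property, Theorem~\ref{thm:main}. In Section~\ref{sec:lemmata}, we state three lemmas and derive from them both the safeguard mentioned above and Theorem~\ref{thm:composite}. Section~\ref{sec:proofs} contains the proofs of Theorem~\ref{thm:main} and of the lemmas.

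\section{A sketch of the counterexample}
\label{sec:sketch}

We depart from unions of cells in a very mild way, by letting membership depend on the first letter of a word as well as on its type. Choose $B_1, B_2, B_3 \subseteq \Delta_{n,3}$ and keep a word beginning with the letter $j$ precisely when its type lies in $B_j$. Of the words of type $(a,b,c)$, the proportions beginning with $1$, $2$, and $3$ are $a/n$, $b/n$, and $c/n$. Hence the resulting set has weight
\begin{equation}
  \label{eq:tilt}
  \frac{1}{n} \left( \sum_{(a,b,c) \in B_1} a + \sum_{(a,b,c) \in B_2} b + \sum_{(a,b,c) \in B_3} c \right).
\end{equation}
If the three sets coincide, then this is just their common size. If there are several largest Fujimura sets, however, we may hope to gain by choosing each $B_j$ to lean towards the $j$th vertex of the triangle $\Delta_{n,3}$. The difficulty comes from the lines that have a wildcard in the first position, as each of them involves all three sets at once.

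Let $n = 12$ and divide the triangle into rows according to the value of $c$. We shall use three Fujimura sets of size $40$ that agree outside of rows $1$, $2$, and $3$. The sets $B_1$ and $B_2$ differ only in row $1$, where the values of $a$ are $4, 5, 8, 9$ in $B_1$ and $2, 3, 6, 7$ in $B_2$. Compared with using $B_2$ three times, using $B_1$ for the first letter increases the sum in~\eqref{eq:tilt} by
\[
  (4+5+8+9) - (2+3+6+7) = 8.
\]
This change creates lines, and destroying them forces the third set to give up several points in rows $2$ and $3$. Fortunately, the vacated rows allow it to fill most of row $1$ and to gain a few points near the sides of the triangle. The set $B_3$ obtained in this way has $8$, $3$, and $3$ points in rows $1$, $2$, and $3$, where $B_2$ has $4$, $4$, and $6$. The price is therefore
\[
  (4 \cdot 1 + 4 \cdot 2 + 6 \cdot 3) - (8 \cdot 1 + 3 \cdot 2 + 3 \cdot 3) = 7,
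\]
and the weight is $40 + (8-7)/12$.

\section{Definitions and the main result}
\label{sec:definitions}

\subsection{Compatible triples}

A line with $r$ wildcard positions has a \emph{base} $a \in \Delta_{n-r,k}$, the vector counting the letters in the other positions. Its \emph{$j$th word} is the one with the letter $j$ in the wildcard positions; this word has type $a + re_j$. Every pair $(r,a)$ with $r \in [n]$ and $a \in \Delta_{n-r,k}$ arises from some line. This gives the following observation from~\cite{Po10}.

\begin{fact}
  \label{fact:cells}
  For $B \subseteq \Delta_{n,k}$, the union of the cells $\Gamma_p$ with $p \in B$ has weight $|B|$, and it is line-free if and only if $B$ is a Fujimura set.
\end{fact}

When $k = 3$, we call simplices \emph{triangles} and refer to $a + re_j$ as the \emph{$j$th vertex} of the triangle $\{a + re_1, a + re_2, a + re_3\}$.

\begin{dfn}
  \label{dfn:compatible}
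  A triple $(B_1, B_2, B_3)$ of subsets of $\Delta_{n,3}$ is \emph{compatible} if the following hold:
  \begin{enumerate}[label={(\roman*)}]
  \item
    \label{item:comp-1}
    Each of $B_1$, $B_2$, and $B_3$ is a Fujimura set.
  \item
    \label{item:comp-2}
    No triangle has its first vertex in $B_1$, its second in $B_2$, and its third in $B_3$.
  \end{enumerate}
\end{dfn}

\begin{fact}
  \label{fact:gluing}
  Let $n \ge 1$ and let $(B_1, B_2, B_3)$ be a compatible triple of subsets of $\Delta_{n,3}$. The set
  \[
    A = \{x \in [3]^n \colon \type(x) \in B_{x_1}\}
  \]
  is line-free and
  \[
    \lambda(A) = \frac{1}{n} \sum_{j=1}^3 \sum_{p \in B_j} p_j.
  \]
\end{fact}
\begin{proof}
  Suppose that $A$ contains a line with $r$ wildcard positions and base $a$. If the first position is not a wildcard, then the three words begin with the same letter $i$, and the triangle of their types lies in $B_i$, contradicting~\ref{item:comp-1}. Otherwise, the $j$th word begins with $j$, so $a + re_j \in B_j$ for each $j$, contradicting~\ref{item:comp-2}. The formula for $\lambda(A)$ holds because exactly $(p_j/n) \cdot |\Gamma_p|$ words of $\Gamma_p$ begin with $j$.
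\end{proof}

\subsection{The main result}

\emph{Row $c$} of $\Delta_{12,3}$ consists of the points with third coordinate $c$. Table~\ref{table:sets} defines three subsets of $\Delta_{12,3}$ row by row.

\begin{table}[ht]
  \centering
  \begin{tabular}{c|c|c|c}
    $c$ & $B_1$ & $B_2$ & $B_3$ \\ \hline
    $0$ & $0,2,4,6,8,10$ & $0,2,4,6,8,10$ & $0,2,4,6,8,10$ \\ \hline
    $1$ & $4,5,8,9$ & $2,3,6,7$ & $2,3,4,5,6,7,8,9$ \\
    $2$ & $3,5,7,10$ & $3,5,7,10$ & $1,9,10$ \\
    $3$ & $2,3,4,5,6,7$ & $2,3,4,5,6,7$ & $0,1,8$ \\ \hline
    $4$ & $1,7,8$ & $1,7,8$ & $1,7,8$ \\
    $5$ & $0,1,6$ & $0,1,6$ & $0,1,6$ \\
    $6$ & $1,5,6$ & $1,5,6$ & $1,5,6$ \\
    $7$ & $0,1,4$ & $0,1,4$ & $0,1,4$ \\
    $8$ & $1,3,4$ & $1,3,4$ & $1,3,4$ \\
    $9$ & $0,1,2$ & $0,1,2$ & $0,1,2$ \\
    $10$ & $2$ & $2$ & $2$ \\
    $11$ & -- & -- & -- \\
    $12$ & $0$ & $0$ & $0$
  \end{tabular}
  \medskip
  \caption{An entry $a$ in row $c$ stands for the point $(a, 12-a-c, c)$.}
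  \label{table:sets}
\end{table}

\begin{thm}
  \label{thm:main}
  The triple $(B_1, B_2, B_3)$ given by Table~\ref{table:sets} is compatible.
\end{thm}

Theorem~\ref{thm:three} follows by a short count. Each $B_j$ has $14$ points in rows $1$, $2$, and $3$ and $26$ points in the other rows. Since the coordinates of every point add up to $12$,
\[
  \sum_{j=1}^3 \sum_{p \in B_j} p_j = 12 |B_2| + \left( \sum_{p \in B_1} p_1 - \sum_{p \in B_2} p_1 \right) + \left( \sum_{p \in B_3} p_3 - \sum_{p \in B_2} p_3 \right) = 480 + 8 - 7,
\]
where the two differences are those computed in Section~\ref{sec:sketch}. (The three inner sums on the left are $161$, $158$, and $162$.) By Theorem~\ref{thm:main} and Fact~\ref{fact:gluing}, there is a line-free subset of $[3]^{12}$ of weight $481/12$. By~\eqref{eq:values}, this exceeds $f_3(12)$.

\section{Lemmata and the derivation of Theorem~\ref{thm:composite}}
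\label{sec:lemmata}

\subsection{Key lemmata}

The first lemma compares consecutive dimensions. It is a simple instance of passing to a random combinatorial subspace, a device used throughout~\cite{Po12}.

\begin{lemma}
  \label{lemma:descent}
  For every $n \ge 1$, we have $(n+3) \cdot w_3(n) \ge (n+1) \cdot f_3(n+1)$.
\end{lemma}

The second lemma is an averaging identity in the manner of Lubell~\cite{Lu66}, with a random line taking the place of a random chain. For a simplex $\sigma = \{a + re_1, \dotsc, a + re_k\}$, let $L_\sigma$ be a uniformly chosen line with $r$ wildcard positions and base $a$.

\begin{lemma}
  \label{lemma:average}
  For all $k \ge 2$ and $n \ge 1$ and every $M \subseteq [k]^n$,
  \[
    \lambda(M) = \frac{|\Delta_{n,k}|}{k} + \frac{1}{n} \sum_{\sigma} \big( \Ex |M \cap L_\sigma| - 1 \big),
  \]
  where $\sigma$ ranges over all simplices in $\Delta_{n,k}$.
\end{lemma}

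We call a set $M \subseteq [k]^n$ \emph{perfect} if it contains exactly one word of every line. The third lemma provides perfect sets in a dimension where, as we shall see, no union of cells is perfect.

\begin{lemma}
  \label{lemma:perfect}
  If $k$ is composite and $q$ is its least prime factor, then $[k]^q$ has a perfect subset.
\end{lemma}

\subsection{Derivations}
\label{sec:derivations}

We first show that the value $f_3(11) = 35$ also refutes Conjecture~\ref{conj:hoc}, independently of the computation of $f_3(12)$. Suppose that the conjecture holds for $k = 3$ and $n = 12$. As $w_3(12) \ge 481/12$ and $f_3(12)$ is an integer, we get $f_3(12) \ge 41$. Lemma~\ref{lemma:descent} then gives
\[
  w_3(11) \ge \frac{12}{14} \cdot 41 > 35 = f_3(11),
\]
so the conjecture fails for $n = 11$.

The proof of Theorem~\ref{thm:composite} uses the set of words whose letters add up to zero modulo $k$. Deleting this set is a familiar way of destroying lines, see~\cite{PoWiki}.

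\begin{proof}[Proof of Theorem~\ref{thm:composite}]
  Let $N = |\Delta_{n,k}| = \binom{n+k-1}{n}$, so that $\lambda([k]^n) = N$. A set is line-free precisely when its complement $M$ meets every line. In that case $\lambda(M) \ge N/k$ by Lemma~\ref{lemma:average}, with equality if $M$ is perfect. Thus
  \begin{equation}
    \label{eq:upper}
    f_k(n) \le w_k(n) \le \left(1 - \frac{1}{k}\right) N,
  \end{equation}
  and the second inequality is an equality whenever $[k]^n$ has a perfect subset.

  Identify the alphabet with $\Int_k$ and let $Z = \{x \in \Int_k^n \colon x_1 + \dotsb + x_n = 0\}$. This set is a union of cells. A line with $r < q$ wildcard positions meets $Z$ exactly once, because $r$ is invertible modulo $k$. If $n < q$, then $Z$ is therefore perfect. Applying Fact~\ref{fact:cells} to the complement of $Z$, we see that both inequalities in~\eqref{eq:upper} are equalities, which is the first assertion.

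  Now let $k$ be composite and let $n = q$. By Lemma~\ref{lemma:perfect}, we have $w_k(q) = (1-1/k)N$. The only line with $q$ wildcard positions consists of the constant words. It meets $Z$ in exactly $q$ words, as the equation $qu = 0$ has $q$ solutions in $\Int_k$. Every other line meets $Z$ exactly once, and so Lemma~\ref{lemma:average} yields $\lambda(Z) = N/k + (q-1)/q$. The complement of $Z$ is thus a line-free union of cells, of weight
  \[
    m = w_k(q) - 1 + \frac{1}{q}.
  \]
  By Fact~\ref{fact:cells}, the number $m$ is an integer and $f_k(q) \ge m$. Since $f_k(q) \le w_k(q) < m+1$, we conclude that $f_k(q) = m$.
\end{proof}

\section{The proofs}
\label{sec:proofs}

We begin with the verification of Table~\ref{table:sets}. Call a point $(a,b,c)$ \emph{inner} if $a \ge 2$ and $b \ge 2$, and put
\[
  h(B_1) = h(B_2) = 3 \qquad \text{and} \qquad h(B_3) = 1.
\]
The following properties can be read off the table, and they are all that we shall use.

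\begin{fact}
  \label{fact:table}
  Let $B \in \{B_1, B_2, B_3\}$ and let $(a,b,c) \in B$.
  \begin{enumerate}[label={(P\arabic*)}]
  \item
    \label{item:inner}
    If the point is inner, then $c \le h(B)$.
  \item
    \label{item:one}
    If $a = 1$ or $b = 1$, then $\max\{a,b\} \ge 2$ and $c > h(B)$.
  \item
    \label{item:b-zero}
    If $b = 0$, then $a$ is even and $a \le 10$.
  \item
    \label{item:a-zero}
    If $a = 0$ and $0 < b < 12$, then $b$ is odd and $c > h(B)$.
  \item
    \label{item:parity}
    If $c = 0$, then $a$ and $b$ are even. If $c = 2$ and the point is inner, then $a$ is odd.
  \item
    \label{item:row-one}
    If $c = 1$ and $B \neq B_3$, then $(a+2,b-2,1) \notin B$; if also $(a+1,b-1,1) \in B$, then $a$ is even.
  \end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We check both conditions of Definition~\ref{dfn:compatible} at once. Let $(X,Y,Z)$ be either $(B_1, B_2, B_3)$ or $(B_j, B_j, B_j)$ for some $j$. Note that $h(X) = h(Y)$ in each case, and denote this number by $h$. Suppose, for a contradiction, that there are integers $a, b, c \ge 0$ and $r \ge 1$ such that
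  \[
    x = (a+r, b, c) \in X, \qquad y = (a, b+r, c) \in Y, \qquad z = (a, b, c+r) \in Z.
  \]
  We distinguish five cases according to the position of $z$.

  \medskip
  \noindent
  \textbf{Case 1. $a \le 1$ and $b \le 1$.} \\
  By~\ref{item:one} applied to $z$, we have $a = b = 0$. Then~\ref{item:b-zero} applied to $x$ shows that $r$ is even and $r \le 10$. But~\ref{item:a-zero} applied to $y$ shows that $r$ is odd.

  \medskip
  \noindent
  \textbf{Case 2. One of $a$ and $b$ equals $1$ and the other is at least $2$.} \\
  If $b = 1$, then $c > h$ by~\ref{item:one} applied to $x$, whereas $y$ is inner and so $c \le h$ by~\ref{item:inner}. If $a = 1$, then the same argument applies with $x$ and $y$ exchanged.

  \medskip
  \noindent
  \textbf{Case 3. $b = 0$ and $a \ge 2$.} \\
  By~\ref{item:b-zero} applied to $z$ and $x$, both $a$ and $a+r$ are even and $a + r \le 10$. Hence $r$ and $c = 12 - a - r$ are even and at least $2$. In particular, $y = (a,r,c)$ is inner, and~\ref{item:inner} forces $c = 2$. Now~\ref{item:parity} applied to $y$ says that $a$ is odd.

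  \medskip
  \noindent
  \textbf{Case 4. $a = 0$ and $b \ge 2$.} \\
  Since $b < b + r \le 12$, property~\ref{item:a-zero} applied to $z$ shows that $b$ is odd. By~\ref{item:parity} applied to $x$, this rules out $c = 0$, and so $b + r < 12$. Property~\ref{item:a-zero} applied to $y$ now shows that $b + r$ is odd and that $c > h$. Thus $r$ is even, which makes $x = (r,b,c)$ inner. This contradicts~\ref{item:inner}.

  \medskip
  \noindent
  \textbf{Case 5. $a \ge 2$ and $b \ge 2$.} \\
  Here all three points are inner, and $c + r \le h(Z) \le 3$ by~\ref{item:inner}. Suppose first that $c = 0$. By~\ref{item:parity} applied to $x$ and $y$, both $a$ and $r$ are even. Hence $r = 2$ and $z$ is an inner point of row $2$ with even first coordinate, contradicting~\ref{item:parity}.

  Therefore $c \ge 1$ and $h(Z) \ge c + r \ge 2$. This means that $Z \neq B_3$, so $X = Y = Z \in \{B_1, B_2\}$. If $c = 2$, then $r = 1$, and~\ref{item:parity} applied to $x$ and $y$ makes both $a+1$ and $a$ odd. If $c = 1$, then $r \le 2$, and~\ref{item:row-one} applied to $y$ shows that $r = 1$ and that $a$ is even. Once more, $z$ is an inner point of row $2$ with even first coordinate, contradicting~\ref{item:parity}.
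\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:descent}]
  Let $B \subseteq \Delta_{n+1,3}$ be a largest Fujimura set and let $t$ be the number of pairs $(p,j) \in B \times [3]$ with $p_j = 0$. For each $j \in [3]$, define
  \[
    C_j = \{p - e_j \colon p \in B \text{ and } p_j \ge 1\} \subseteq \Delta_{n,3}.
  \]
  A triangle in $C_j$ would translate to a triangle in $B$, so each $C_j$ is a Fujimura set. Hence
  \begin{equation}
    \label{eq:descent-1}
    3 \cdot w_3(n) \ge |C_1| + |C_2| + |C_3| = 3|B| - t.
  \end{equation}
  Moreover, the triple $(C_1, C_2, C_3)$ is compatible: if $a + re_j \in C_j$ for each $j$, then $a + (r+1)e_j \in B$ for each $j$, which is impossible. By Fact~\ref{fact:gluing},
  \begin{equation}
    \label{eq:descent-2}
    n \cdot w_3(n) \ge \sum_{p \in B} \sum_{j=1}^3 \max\{p_j - 1, 0\} = (n-2)|B| + t.
  \end{equation}
  The lemma follows by adding~\eqref{eq:descent-1} and~\eqref{eq:descent-2}.
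\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:average}]
  Let $\sigma = \{a + re_1, \dotsc, a + re_k\}$. The distribution of $L_\sigma$ is invariant under permutations of the $n$ positions, and these act transitively on each cell. The $j$th word of $L_\sigma$ is therefore uniformly distributed on $\Gamma_{a+re_j}$, and
  \[
    \Ex|M \cap L_\sigma| = \sum_{p \in \sigma} \frac{|M \cap \Gamma_p|}{|\Gamma_p|}.
  \]
  A point $p \in \Delta_{n,k}$ can be written as $a + re_j$, with $a$ nonnegative and $r \ge 1$, in exactly $p_j$ ways for each $j$. It thus lies in exactly $p_1 + \dotsb + p_k = n$ simplices. It follows that there are $n|\Delta_{n,k}|/k$ simplices and that $\sum_\sigma \Ex|M \cap L_\sigma| = n \lambda(M)$. Subtracting the former quantity from the latter and dividing by $n$ gives the identity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:perfect}]
  Write $k = q^s m$, where $q$ does not divide $m$. All prime factors of $m$ exceed $q$, so $1, \dotsc, q$ are invertible in $\Int_m$. We identify the alphabet with $\FF_{q^s} \times \Int_m$ and write words as pairs $(x,y) \in \FF_{q^s}^q \times \Int_m^q$. Given a line, we denote its set of wildcard positions by $W$ and the letter written in these positions by $(u,v)$. In each of the following two cases, we define a set $M$ and show that exactly one choice of $(u,v)$ gives a word of $M$.

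  \medskip
  \noindent
  \textbf{Case 1. $s \ge 2$.} \\
  Choose $\omega \in \FF_{q^s} \setminus \FF_q$ and let $M$ consist of all $(x,y)$ with
  \[
    x_1 + \dotsb + x_{q-1} + \omega x_q = 0 \qquad \text{and} \qquad y_1 + \dotsb + y_q = 0.
  \]
  The coefficient of $u$ in the first equation is $|W| \in [q-1]$ if $q \notin W$, and it is $|W| - 1 + \omega$ otherwise. In both cases it is nonzero in $\FF_{q^s}$. The coefficient of $v$ in the second equation is $|W| \in [q]$, which is invertible in $\Int_m$. Hence $u$ and $v$ are uniquely determined.

  \medskip
  \noindent
  \textbf{Case 2. $s = 1$.} \\
  As $k$ is composite, we have $m > 1$. Let $M$ consist of all $(x,y)$ such that $x_1 + \dotsb + x_q = 0$ and
  \begin{align*}
    y_1 + \dotsb + y_{q-1} - (q-1) y_q &= 1 && \text{if $x_1 = \dotsb = x_q \neq 0$}, \\
    y_1 + \dotsb + y_{q-1} + y_q &= 0 && \text{otherwise}.
  \end{align*}
  Suppose first that $|W| < q$. The equation for $x$ then determines $u$, and hence also which of the two equations for $y$ applies. In that equation, the coefficient of $v$ is either $|W|$ or $|W| - q$. Both are invertible in $\Int_m$, so $v$ is determined as well. Suppose now that $W = [q]$, in which case the equation for $x$ holds for every $u$. If $u \neq 0$, then the equation for $y$ reads $0 = 1$ and has no solution. If $u = 0$, then it reads $qv = 0$, and its only solution is $v = 0$.
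\end{proof}

\begin{thebibliography}{99}

\bibitem{BhKhLiMi}
A.~Bhangale, S.~Khot, Y.~P. Liu, and D.~Minzer, \emph{Reasonable bounds for combinatorial lines of length three}, arXiv:2411.15137.

\bibitem{Bo65}
B.~Bollob\'as, \emph{On generalized graphs}, Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 447--452.

\bibitem{FuKa91}
H.~Furstenberg and Y.~Katznelson, \emph{A density version of the Hales--Jewett theorem}, J. Anal. Math. \textbf{57} (1991), 64--119.

\bibitem{JaLiLoOsSa}
M.~Jaber, Y.~P. Liu, S.~Lovett, A.~Ostuni, and M.~Sawhney, \emph{Quasipolynomial bounds for the corners theorem}, arXiv:2504.07006.

\bibitem{Lu66}
D.~Lubell, \emph{A short proof of Sperner's lemma}, J. Combinatorial Theory \textbf{1} (1966), 299.

\bibitem{Me63}
L.~D. Meshalkin, \emph{Generalization of Sperner's theorem on the number of subsets of a finite set}, Theory Probab. Appl. \textbf{8} (1963), 203--204.

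\bibitem{OEIS}
OEIS Foundation Inc., \emph{The On-Line Encyclopedia of Integer Sequences}, sequence A157795, \url{https://oeis.org/A157795}.

\bibitem{Po10}
D.~H.~J. Polymath, \emph{Density Hales--Jewett and Moser numbers}, An irregular mind, Bolyai Soc. Math. Stud., vol.~21, 2010, pp.~689--753, arXiv:1002.0374.

\bibitem{Po12}
D.~H.~J. Polymath, \emph{A new proof of the density Hales--Jewett theorem}, Ann. of Math. (2) \textbf{175} (2012), 1283--1327.

\bibitem{PoWiki}
D.~H.~J. Polymath, \emph{Polymath1 wiki}, pages on Fujimura's problem, the hyper-optimistic conjecture, and higher-dimensional density Hales--Jewett numbers, \url{https://michaelnielsen.org/polymath}.

\bibitem{Sp28}
E.~Sperner, \emph{Ein Satz \"uber Untermengen einer endlichen Menge}, Math. Z. \textbf{27} (1928), 544--548.

\bibitem{Ya54}
K.~Yamamoto, \emph{Logarithmic order of free distributive lattice}, J. Math. Soc. Japan \textbf{6} (1954), 343--353.

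\end{thebibliography}

\end{document}
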